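\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Uniform error bounds for the Lommel function]{Error bounds for the large-argument asymptotic expansion of the Lommel function, uniform in complex orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For complex $\mu$ and $\nu$, the known error bounds for the large-$z$ expansion of the Lommel function $S_{\mu,\nu}(z)$ contain a quotient of gamma functions that grows exponentially with the imaginary parts of the orders. We show that this quotient is unnecessary once the phase of $z$ is measured from a ray determined by the orders. In particular, if $\Re(\mu)+|\Re(\nu)|<2N+1$ and the expansion does not terminate, the error after $N$ terms is bounded by the first neglected term for all $z>0$ if and only if $\Re((2N-\mu+1)^2-\nu^2)\ge0$. We also bound the error by the geometric mean of two consecutive terms, with the best possible constant, and we sharpen the bound on the Stokes lines for real orders. The results apply to the Anger--Weber and Struve functions of complex order.
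\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

The Lommel function $S_{\mu,\nu}(z)$ solves the equation $z^2w''+zw'+(z^2-\nu^2)w=z^{\mu+1}$. For $|\arg z|<\pi$ and an integer $N\ge0$, we write its large-$z$ expansion \cite[\S10.75]{Watson} as
\begin{equation}\label{expansion}
S_{\mu,\nu}(z)=z^{\mu-1}\left(\sum_{n=0}^{N-1}T_n+R_N\right),\qquad
T_n=\frac{(-1)^n}{z^{2n}}\prod_{k=1}^n\big((2k-1-\mu)^2-\nu^2\big),
\end{equation}
and that of its derivative as
\[
S'_{\mu,\nu}(z)=z^{\mu-2}\left(\sum_{n=0}^{N-1}(\mu-1-2n)T_n+\widetilde R_N\right).
\]
Our subject is the size of these remainders when the orders $\mu$ and $\nu$ are complex and possibly large. We put
\[
p=2N-\mu+1,\qquad \alpha=\frac{p+\nu}{2},\qquad \beta=\frac{p-\nu}{2},\qquad c=\min(\Re(\alpha),\Re(\beta)),
\]
and we assume throughout that
\begin{equation}\label{hyp}
\Re(\mu)+|\Re(\nu)|<2N+1,\quad\text{that is,}\quad c>0.
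\end{equation}
We leave aside the case in which $\mu+\nu$ or $\mu-\nu$ is a positive odd integer, since then $T_N=R_N=0$.

The best bounds known to us are due to Nemes \cite{Nemes1,Nemes2}. They extend those of Watson for the Struve function \cite[p. 333]{Watson} and of Meijer for the Anger--Weber functions \cite{Meijer}. With the notation
\[
\mathcal G=\frac{\Gamma(\Re(\alpha))\Gamma(\Re(\beta))}{|\Gamma(\alpha)\Gamma(\beta)|},\qquad
\ell(\theta)=\begin{cases}1&\text{if }\;|\theta|\le\frac\pi4,\\ |\csc(2\theta)|&\text{if }\;\frac\pi4<|\theta|<\frac\pi2,\end{cases}
\]
Nemes proved, under the condition \eqref{hyp}, that
\begin{equation}\label{old1}
|R_N|\le \mathcal G\,|T_N|\,\ell(\arg z)\qquad\left(|\arg z|<\tfrac\pi2\right).
\end{equation}
The refined form \cite[Theorem 1.6]{Nemes2} holds for $|\arg z|<\pi$ and has $|\Gamma(p)|\sup_{r\ge1}|\Pi_p(zr)|/\Gamma(\Re(p))$ in place of $\ell(\arg z)$, where $\Pi_p$ is Dingle's basic terminant. For real orders, it leads to
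\begin{equation}\label{old2}
|R_N|\le|T_N|\left(1+\tfrac12\chi(p)\right)\qquad\left(|\arg z|\le\tfrac\pi2\right),\qquad
\chi(p)=\sqrt\pi\,\frac{\Gamma\left(\frac p2+1\right)}{\Gamma\left(\frac p2+\frac12\right)}.
\end{equation}

The factor $\mathcal G$ is at least $1$ and can be exponentially large. As is explained in \cite[Section 6]{Nemes2}, these estimates are realistic at optimal truncation when $\mu\pm\nu=\mathcal O(|z|^{1/2})$, whereas the expansion itself remains meaningful for $\mu\pm\nu=o(|z|)$. The later work of Dunster \cite{Dunster} concerns expansions of a different form, for large real $\nu$ and bounded $\mu$.

We shall remove $\mathcal G$ by measuring the phase of $z$ from another ray. Let
\[
\theta=\arg z-\tfrac12(\arg\alpha+\arg\beta),\qquad
W=-\frac{T_{N+1}}{T_N}=\frac{4\alpha\beta}{z^2},\qquad \arg W=-2\theta,
\]
where $|\arg\alpha|,|\arg\beta|<\frac\pi2$. If $\mu$ is real and $\nu$ is real or purely imaginary, then $\theta=\arg z$. Our principal result is the following.

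\begin{theorem}\label{thm1}
Assume \eqref{hyp} and $\Re(\alpha\beta)\ge0$. Then
\begin{equation}\label{main}
|R_N|\le|T_N|\,\ell(\theta)\qquad\left(|\theta|<\tfrac\pi2\right).
\end{equation}
Moreover, under \eqref{hyp} alone, the inequality $|R_N|\le|T_N|$ holds for all $z>0$ if and only if $\Re(\alpha\beta)\ge0$.
\end{theorem}

Since $4\alpha\beta=p^2-\nu^2$, the condition $\Re(\alpha\beta)\ge0$ follows from \eqref{hyp} whenever $|\Im(\mu)|\le|\Im(\nu)|$. It cannot simply be dropped (see Section \ref{section6}). The next theorem shows that, without it, the imaginary parts of the orders still do not affect the constant, and that two further terms suffice to restore the constant $1$.

\begin{theorem}\label{thm2}
Assume \eqref{hyp} and $|\theta|<\frac\pi2$, and for $c\ge1$ let $\kappa=e(1-1/c)^{c-1}\le e$, with $0^0=1$. Then
\[
|R_N|\le|T_N|\times\begin{cases}
1&\text{if }\;c\ge2\text{ and }|\theta|\le\frac\pi4,\\
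\frac12+\frac12\sqrt{1+\kappa^2\sec^2\theta}&\text{if }\;c\ge1,\\
91c^{-3}\sec\theta&\text{if }\;0<c<1.
\end{cases}
\]
\end{theorem}

Near the least term, it is better to compare the remainder with the geometric mean of the last retained and the first neglected terms. To cover the whole cut plane, we set $E=0$ for $|\theta|\le\frac\pi2$ and
\[
E=\pm\frac{4\pi i\,(\zeta/2)^{1-\mu}K_\nu(\zeta)}{\Gamma\left(\frac{1-\mu+\nu}2\right)\Gamma\left(\frac{1-\mu-\nu}2\right)},\qquad \zeta=ze^{\mp\frac\pi2i},\qquad\text{for }\pm\theta>\frac\pi2.
\]
This is the term switched on by the Stokes phenomenon. We also define
\[
\rho=\min(|\alpha|,|\beta|),\qquad \frac1h=\Re\left(\frac1\alpha+\frac1\beta\right).
\]

\begin{theorem}\label{thm3}
Assume \eqref{hyp}. For $|\arg z|<\pi$,
\begin{equation}\label{gm}
|R_{N+1}-E|\le\sqrt{|T_NT_{N+1}|}\,\min\left(\frac1{2|\cos\theta|},\ \sqrt{\frac{\pi h}2}+\frac h\rho+\frac19\right),
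\end{equation}
and for $|\theta|<\frac\pi2$,
\begin{equation}\label{gmder}
\big|\widetilde R_{N+1}\big|\le\frac{\sqrt{|T_NT_{N+1}|}}{2\cos\theta}\sqrt{|p+1+i\tan\theta|^2+\sec^2\theta}.
\end{equation}
\end{theorem}

The constant $1/(2|\cos\theta|)$ is best possible. On each ray $|\arg z|<\frac\pi2$, the two sides of \eqref{gm} are asymptotically equal at optimal truncation in the entire range $\mu\pm\nu=o(|z|)$.

For real orders we have $h=(p^2-\nu^2)/(4p)$, and \eqref{old2} can be sharpened as follows.

\begin{theorem}\label{thm4}
Assume \eqref{hyp} with real $\mu$ and $\nu$, and let $L=\sqrt{\frac\pi2\left(h+\frac12\right)}$. For $|\arg z|\le\frac\pi2$,
\begin{equation}\label{real}
|R_N|\le|T_N|\left(1+\min\left(L,\tfrac12\chi(p-1)\right)\right)\quad\text{and}\quad |R_{N+1}|\le L\sqrt{|T_NT_{N+1}|}.
\end{equation}
\end{theorem}

Because $\chi$ is increasing, the first bound is always smaller than \eqref{old2}. As $h\to+\infty$, it is smaller by the asymptotic factor $\sqrt{1-\nu^2/p^2}$, and it is asymptotically optimal whatever the relative sizes of $\nu$ and $p$.

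Our statements on sharpness away from the Stokes lines rest on a two-sided estimate. For fixed orders and optimal truncation, approximations of this type were given in \cite[Theorem 1.4]{Nemes1}.

\begin{theorem}\label{thm5}
Assume \eqref{hyp} and $|\theta|<\frac\pi2$. Then
\[
R_N=\frac{T_N}{1+W}(1+\varepsilon),\qquad
|\varepsilon|\le\frac{|W|^{3/2}}{|\alpha\beta|}\left(\frac{|\alpha+\beta|}{2\sqrt2\cos^2\theta}+\frac1{4\cos^3\theta}\right).
\]
\end{theorem}

We start from a Mellin--Barnes integral for the remainder. Such integrals, and their use in computing Stokes terms, are well known (see \cite{PK} and, for a recent treatment, \cite{Ricci}). What makes the integral effective here is that, on one particular line, its suitably normalized gamma factor has modulus at most $1$ for all admissible orders. The resulting uniform bound allows us to interpolate analytically in the orders, and so to deduce Theorem \ref{thm1} from special cases.

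Section \ref{section2} contains the representation and its first consequences. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{section3}, and Theorems \ref{thm3}--\ref{thm5} in Section \ref{section4}. Related functions are treated in Section \ref{section5} and sharpness in Section \ref{section6}. The inequalities for the gamma function are collected in Appendix \ref{appendixa}.

\section{A representation for the remainder term}\label{section2}

We use the abbreviations $A=1/\alpha$, $B=1/\beta$, $D=W\,d/dW$ and
\[
M_a(s)=\frac{\Gamma(a+s)}{\Gamma(a)a^s},\qquad M(s)=M_\alpha(s)M_\beta(s).
\]
Thus $M(0)=1$ and $M(s+1)=(1+As)(1+Bs)M(s)$. Denoting by $(\sigma)$ the line $\Re(s)=\sigma$, oriented upwards, we define
\begin{equation}\label{MB}
\Phi(W)=\Phi(W;\alpha,\beta)=-\frac1{2i}\int_{(\sigma)}\frac{M(s)W^s}{\sin(\pi s)}ds,\qquad -\min(1,c)<\sigma<0.
\end{equation}
By Stirling's formula, the integrand decays exponentially in vertical strips when $|\arg W-\arg\alpha-\arg\beta|<2\pi$. This sector corresponds to $|\arg z|<\pi$, and it contains $|\arg W|\le\pi$. Hence, for fixed $W$ in the latter sector, $\Phi$ is analytic in $\alpha$ and $\beta$ on $\Re(\alpha),\Re(\beta)>0$. It is symmetric in $\alpha$ and $\beta$, and conjugating all three variables conjugates $\Phi$.

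\begin{lemma}\label{lemma1}
For $|\arg z|<\pi$, we have $R_N=T_N\Phi(W)$ and $R_{N+1}=T_N(\Phi(W)-1)$. Furthermore,
\begin{gather}
\Phi(W)=1-\int_{-\infty}^{+\infty}\frac{M\left(\frac12+it\right)W^{\frac12+it}}{2\cosh(\pi t)}dt,\label{half}\\
\Phi+W(1+AD)(1+BD)\Phi=1.\label{ode}
\end{gather}
Uniformly in $|\arg W|\le\pi$, we have $\Phi(W)\to0$ as $W\to\infty$, and
\begin{equation}\label{small}
\Phi(W)=1-W+(1+A)(1+B)W^2+\mathcal O_{\alpha,\beta}(|W|^3)\qquad(W\to0).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Nemes1}, for $|\arg z|<\frac\pi2$ and under \eqref{hyp},
\begin{equation}\label{stieltjes}
R_N=\frac{(-1)^N2^{\mu+1}z^{-2N}}{\Gamma(\alpha-N)\Gamma(\beta-N)}\int_0^{+\infty}\frac{t^{2N-\mu}K_\nu(t)}{1+(t/z)^2}dt.
\end{equation}
Take $z>0$, insert $(1+x)^{-1}=-\frac1{2i}\int_{(\sigma)}x^s\csc(\pi s)ds$ with $x=(t/z)^2$, and use \cite[eq. 10.43.19]{NIST} in the form
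\begin{equation}\label{mellinK}
\int_0^{+\infty}t^{2N-\mu+2s}K_\nu(t)dt=2^{2N-\mu+2s-1}\Gamma(\alpha+s)\Gamma(\beta+s)\qquad(\Re(s)>-c).
\end{equation}
The double integral converges absolutely. Since
\begin{equation}\label{TN}
T_N=\left(-\frac4{z^2}\right)^N\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha-N)\Gamma(\beta-N)},
\end{equation}
the outcome is $R_N=T_N\Phi(W)$, which extends analytically to $|\arg z|<\pi$. The limit at infinity is evident from \eqref{MB}. Moving the contour to the right gives \eqref{half} and \eqref{small}. Finally, the recurrence for $M$ shows that
\[
W(1+AD)(1+BD)\Phi=\frac1{2i}\int_{(\sigma+1)}\frac{M(s)W^s}{\sin(\pi s)}ds=1-\Phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma2}
If $\Re(\alpha),\Re(\beta)>0$ and $|\theta|<\frac\pi2$, then
\begin{equation}\label{basic}
|\Phi-1|\le\frac{|W|^{1/2}}{2\cos\theta},\qquad
|D\Phi|\le\frac{|W|^{1/2}}{2\sqrt2\cos^2\theta},\qquad
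|D^2\Phi|,\ |D(D-1)\Phi|\le\frac{|W|^{1/2}}{4\cos^3\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\frac12+it$. Then $|M(s)|\le1$ by Proposition \ref{prop1}, $|W^s|=|W|^{1/2}e^{2\theta t}$, and $|s|^2=|s(s-1)|=\frac14+t^2$. In \eqref{half}, the operator $D$ multiplies the integrand by $s$. Now
\begin{equation}\label{sec}
\int_{-\infty}^{+\infty}\frac{e^{2\theta t}}{2\cosh(\pi t)}dt=\frac1{2\cos\theta},\qquad
\int_{-\infty}^{+\infty}\frac{\left(\frac14+t^2\right)e^{2\theta t}}{2\cosh(\pi t)}dt=\frac1{4\cos^3\theta},
\end{equation}
where the second formula follows from the first by differentiation. These integrals give the first and the last estimates directly, and the second by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the bounds in terms of the first neglected term}\label{section3}

We first establish \eqref{main} for special values of the parameters.

\begin{lemma}\label{lemma3}
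Let $\Re(\alpha),\Re(\beta)>0$, and suppose that one of $\alpha$, $\beta$ and $\alpha\beta$ is a positive real number. Then $|\Phi(W)|\le\ell(\theta)$ for $|\theta|<\frac\pi2$.
\end{lemma}

\begin{proof}
For $|\arg W|\le\frac\pi2$ and $\sigma$ as in \eqref{MB}, consider the confluent hypergeometric function
\[
U(W)=\frac1{2\pi i}\int_{(\sigma)}\Gamma(-s)M(s)W^sds.
\]
We claim that $|U|\le1$. Suppose first that $\alpha>0$; the case $\beta>0$ is symmetric. The Mellin--Barnes integral for $(1+x)^{-\beta}$ \cite[eq. 5.13.1]{NIST} gives
\[
U(W)=\frac1{\Gamma(\alpha)}\int_0^{+\infty}x^{\alpha-1}e^{-x}\left(1+\frac{Wx}{\alpha\beta}\right)^{-\beta}dx.
\]
The number $V=Wx/\alpha$ has non-negative real part, and therefore so does
\[
\beta\log\left(1+\frac V\beta\right)=\int_0^1\frac{du}{1/V+u/\beta}.
\]
This proves the claim in that case.

Suppose next that $\alpha\beta>0$. Moving the contour to $(\sigma+1)$, we see that $U\to1$ and $DU\to0$ as $W\to0$. The recurrence for $M$ gives $W(1+AD)(1+BD)U=-DU$, that is,
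\[
AB\,D^2U+\left(A+B+\frac1W\right)DU+U=0.
\]
We use an energy function, as in Sonin's classical method. Along a ray, with $r=|W|$, we have $D=r\,\partial/\partial r$. Since $AB>0$,
\[
r\frac{\partial}{\partial r}\big(|U|^2+AB|DU|^2\big)=-2\Re\left(A+B+\frac1W\right)|DU|^2\le0.
\]
The differentiated quantity tends to $1$ as $r\to0$, so again $|U|\le1$.

Now let $|\arg W|=2|\theta|<\pi$. Choose $\omega$ such that $|\omega|=\max(0,2|\theta|-\frac\pi2)$ and $|\arg W+\omega|\le\frac\pi2$. By Fubini's theorem and $\Gamma(-s)\Gamma(1+s)=-\pi/\sin(\pi s)$,
\[
\Phi(W)=\int_0^{\infty e^{i\omega}}e^{-x}U(Wx)dx.
\]
Hence $|\Phi(W)|\le\sec\omega=\ell(\theta)$.
\end{proof}

We now prove Theorem \ref{thm1}. Fix $W$ with $|\arg W|<\pi$, so that $\theta=-\frac12\arg W$ is fixed too. By \eqref{basic}, $\Phi(W;\cdot,\cdot)$ is a bounded analytic function on the product of two right half-planes. Write $\varphi_1=\arg\alpha$ and $\varphi_2=\arg\beta$. The hypothesis says that $|\varphi_1+\varphi_2|\le\frac\pi2$, and by continuity we may take this inequality to be strict. By symmetry and conjugation, we may assume that $\varphi_1\ge|\varphi_2|$. By Lemma \ref{lemma3}, we may also assume that $\varphi_2\neq0$ and $\varphi_1+\varphi_2\ne0$.

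If $\varphi_2>0$, consider
\[
f(\lambda)=\Phi(W;\alpha e^{\lambda},\beta e^{-\lambda}),\qquad -\varphi_1\le\Im(\lambda)\le\varphi_2.
\]
Both parameters have their phases in $[0,\varphi_1+\varphi_2]\subset[0,\frac\pi2)$, and on each edge of the strip one of them is positive. If $\varphi_2<0$, consider instead
\[
f(\lambda)=\Phi(W;\alpha,\beta e^{\lambda}),\qquad -\varphi_1-\varphi_2\le\Im(\lambda)\le-\varphi_2.
\]
The phase of the second parameter lies in $[-\varphi_1,0]$. This parameter is positive on the upper edge, and the product of the two parameters is positive on the lower edge.

In either case, $f$ is bounded and analytic in a closed strip containing the origin, and $|f|\le\ell(\theta)$ on the edges by Lemma \ref{lemma3}. The three-lines theorem gives $|f(0)|\le\ell(\theta)$, which is \eqref{main}.

If $z>0$, the condition $\Re(\alpha\beta)\ge0$ is equivalent to $|\theta|\le\frac\pi4$, and so it implies $|R_N|\le|T_N|$. If it fails, then $\Re(W)<0$, and \eqref{small} gives $|\Phi|^2=1-2\Re(W)+\mathcal O(|W|^2)>1$ for large $z$. The proof of Theorem \ref{thm1} is complete.

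\medskip

We turn to Theorem \ref{thm2} and begin with its second bound. If $c\ge1$, we can take $\sigma=-\frac12$ in \eqref{MB}. Proposition \ref{prop1} with $d=-1$, together with \eqref{sec}, yields
\begin{equation}\label{large}
|\Phi|\le\frac{\kappa^2|W|^{-1/2}}{2\cos\theta}.
\end{equation}
Multiplying this by the first estimate in \eqref{basic}, we find that $|\Phi|(|\Phi|-1)\le\frac14\kappa^2\sec^2\theta$, and the second bound follows.

For the first bound, let $c\ge2$ and suppose that $|\Phi|>1$ somewhere in $\Re(W)\ge0$. We examine \eqref{ode} at a point of maximum modulus, in the manner of Jack's lemma \cite{Jack}. Since $\Phi(0)=1$ and $\Phi(\infty)=0$, the maximum over the half-plane is attained at a non-zero point of the imaginary axis. After a conjugation, this point is $W=i\tau$ with $\tau>0$. There the radial derivative of $\log|\Phi|$ vanishes and its derivative with respect to $\arg W$ is non-negative. Consequently $iD\Phi=k\Phi$ for some $k\ge0$. With $C=A+B+AB$, $X=k\tau$ and $Q=D(D-1)\Phi$, equation \eqref{ode} becomes
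\begin{equation}\label{jack}
(1+i\tau+CX)\Phi=1-i\tau ABQ.
\end{equation}
We shall show that the left-hand side has the larger modulus.

Since $\kappa\le e/2$ for $c\ge2$, the estimate \eqref{large} forces $\tau<e^4/32<2$. Then \eqref{basic} gives $|D\Phi|\le1$ and $|Q|\le1$; in particular, $X\le\tau$. In the Mellin--Barnes integral for $Q$, the poles at $0$ and $1$ are cancelled, so we may integrate along $\Re(s)=1$. On that line $|M|\le(5/4)^5/e<1.13$, by Proposition \ref{prop1} with $c=2$ and $d=\frac12$. The formula $\int_{-\infty}^{+\infty}te^{2\theta t}/(2\sinh(\pi t))\,dt=\frac14\sec^2\theta$ and its second derivative show that, for $|\theta|=\frac\pi4$,
\[
\int_{-\infty}^{+\infty}\frac{te^{2\theta t}}{2\sinh(\pi t)}dt=\frac12,\qquad
\int_{-\infty}^{+\infty}\frac{t(1+t^2)e^{2\theta t}}{2\sinh(\pi t)}dt=\frac32.
\]
By the Cauchy--Schwarz inequality, $|Q|\le1.13\cdot\frac{\sqrt3}2\tau<\tau$. As $|AB|\le\frac14$, we obtain
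\begin{equation}\label{upper}
|1-i\tau ABQ|\le1+P,\qquad P=\tfrac14\tau\min(1,\tau).
\end{equation}

For the left-hand side, put $a=\alpha+\frac12$ and $b=\beta+\frac12$. Then
\[
\frac1C=\frac{\alpha\beta}{\alpha+\beta+1}=\left(\frac1a+\frac1b\right)^{-1}-\frac12+\frac1{4(a+b)}.
\]
The points $1/a$ and $1/b$ lie in the disc $|w-\frac15|\le\frac15$. Their sum lies in $|w-\frac25|\le\frac25$, so its reciprocal has real part at least $\frac54$. Hence $\Re(1/C)\ge\frac34$, or equivalently $\Re(C)\ge\frac34|C|^2$. It follows that
\begin{align*}
|1+i\tau+CX|^2&=1+2X\Re(C)+|i\tau+CX|^2\\
&\ge1+\tfrac32X|C|^2+(\tau-X|C|)^2\ge1+\frac{\tau^2}{1+\frac23X}\ge1+\frac{\tau^2}{1+\frac23\tau},
\end{align*}
where the middle inequality is obtained by minimizing over $|C|$. Combining this with \eqref{jack}, \eqref{upper} and $|\Phi|>1$, we arrive at
\[
1\le\left(1+\tfrac23\tau\right)\frac{2P+P^2}{\tau^2}=
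\begin{cases}\left(1+\frac23\tau\right)\left(\frac12+\frac1{16}\tau^2\right)&\text{if }\;0<\tau\le1,\\[2pt]
\frac1{2\tau}+\frac{19}{48}+\frac{\tau}{24}&\text{if }\;1\le\tau<2.\end{cases}
\]
Both expressions are at most $\frac{15}{16}$. This contradiction proves the first bound.

Finally, let $0<c<1$. If $|W|\le1$, the third bound follows from \eqref{basic}. If $|W|>1$, take $\sigma=-\frac c2$ in \eqref{MB} and put $\delta=\pi-2|\theta|\ge2\cos\theta$. On the contour we have $|\sin(\pi s)|\ge\sin\left(\frac{\pi c}2\right)\cosh(\pi t)\ge c\cosh(\pi t)$. From $|M|\le\frac12(|M_\alpha|^2+|M_\beta|^2)$ and Proposition \ref{prop2}, we infer that
\[
|\Phi|\le\frac{52}{c^2}\sup_{r>0}\int_0^{+\infty}e^{-\delta t}\left|1-\frac tr\right|^{c-1}dt.
\]
The range $|t-r|\ge\frac r2$ contributes at most $2/\delta$ to the integral, and the rest at most $2re^{-\delta r/2}/c\le4/(ec\delta)$. The total is less than $7/(2c\delta)$, whence $|\Phi|\le91c^{-3}\sec\theta$.

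\section{Proof of the remaining error bounds}\label{section4}

To prove Theorem \ref{thm3}, suppose first that $|\theta|\le\frac\pi2$. Since $|T_N||W|^{1/2}=\sqrt{|T_NT_{N+1}|}$, the first entry of the minimum in \eqref{gm} comes from \eqref{basic}. For the second, let $H=H_\alpha+H_\beta$, in the notation of Proposition \ref{prop1}. By \eqref{half},
\begin{equation}\label{withH}
|R_{N+1}|\le\sqrt{|T_NT_{N+1}|}\int_{-\infty}^{+\infty}\frac{e^{2\theta t-H(t)}}{2\cosh(\pi t)}dt.
\end{equation}
The integral is convex in $\theta$, so it suffices to estimate it at $\theta=\pm\frac\pi2$. As $H\ge0$, it is then at most
\[
\int_0^{+\infty}e^{-H(\pm t)}dt+\int_0^{+\infty}\frac{dt}{1+e^{2\pi t}}\le\sqrt{\frac{\pi h}2}+\frac h\rho+\frac{\log2}{2\pi},
\]
by Proposition \ref{prop3}. The last term is less than $\frac19$.

If $\pm\theta>\frac\pi2$, then $0<\pm\arg z<\pi$ and $|\theta\mp\pi|<\frac\pi2$. From \eqref{MB} and Mellin inversion of \eqref{mellinK},
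\[
\Phi(W)-\Phi(We^{\pm2\pi i})=\pm\int_{(\sigma)}M(s)(We^{\pm\pi i})^sds=\pm\frac{4\pi i\,(\zeta/2)^pK_\nu(\zeta)}{\Gamma(\alpha)\Gamma(\beta)}.
\]
By \eqref{TN}, the right-hand side equals $E/T_N$. Thus $R_{N+1}-E$ is the value of $R_{N+1}$ at $ze^{\mp\pi i}$. The terms $T_n$ are unchanged at that point, and \eqref{gm} follows from the case already treated.

For the derivative, $\widetilde R_{N+1}=(\mu-1+z\,d/dz)R_{N+1}$, and so \eqref{half} gives
\[
\widetilde R_{N+1}=T_N\int_{-\infty}^{+\infty}(p+1+2it)\frac{M\left(\frac12+it\right)W^{\frac12+it}}{2\cosh(\pi t)}dt.
\]
By \eqref{sec}, the variable $2t$ has mean $\tan\theta$ and variance $\sec^2\theta$ with respect to the probability density $e^{2\theta t}\cos\theta/\cosh(\pi t)$. Hence \eqref{gmder} follows from $|M|\le1$ and the Cauchy--Schwarz inequality.

\medskip

Next we prove Theorem \ref{thm4}, where $\alpha$ and $\beta$ are positive. The function $H$ is now even, so the integral in \eqref{withH} is at most $\int_0^{+\infty}e^{-H(t)}dt$. By Proposition \ref{prop3}, this is at most $L$, which gives the second bound in \eqref{real}.

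For the first bound, the maximum principle and conjugation reduce the problem to the ray $\theta=\frac\pi2$. By \eqref{stieltjes} and \eqref{mellinK}, there is a probability measure $m$ on $(0,+\infty)$ such that
\[
\Phi(W)=\int_0^{+\infty}\frac{dm(x)}{1+Wx}\quad\left(|\theta|<\tfrac\pi2\right),\qquad M(it)=\int_0^{+\infty}x^{it}dm(x).
\]
For $0\le\theta<\frac\pi2$, write $Wx=-e^\xi$ with $\xi=\log(|W|x)+i(\pi-2\theta)$. Then
\[
\frac1{1+Wx}=g(\xi)+i\int_0^{+\infty}e^{it\xi}dt,\qquad g(\xi)=\frac1\xi-\frac1{e^\xi-1}.
\]
The function $g$ is bounded in $0\le\Im(\xi)\le\pi$. On the real line it is positive and satisfies $g(\xi)+g(-\xi)=1$, so that $0<g<1$ there. We integrate with respect to $m$ and let $\theta\to\frac\pi2$. Dominated convergence shows that, on the ray $\theta=\frac\pi2$,
\[
|\Phi(W)|\le1+\int_0^{+\infty}|M(it)|dt.
\]
For $a>0$ and $t\ge0$, the product formula \cite[eq. 5.8.3]{NIST} gives
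\begin{equation}\label{product}
-\log|M_a(it)|=\frac12\sum_{k=0}^\infty\log\left(1+\frac{t^2}{(a+k)^2}\right)\ge\frac12\int_a^{+\infty}\log\left(1+\frac{t^2}{x^2}\right)dx=H_a(t).
\end{equation}
Therefore $\int_0^{+\infty}|M(it)|dt\le L$. Each term of the sum is also convex in $a$, so $|M(it)|\le|M_{p/2}(it)|^2$. By \cite[eq. 5.13.2]{NIST} and the duplication formula,
\[
\int_0^{+\infty}|M_{p/2}(it)|^2dt=\frac{\pi\Gamma(p)}{2^p\,\Gamma(p/2)^2}=\frac12\chi(p-1).
\]
This proves Theorem \ref{thm4}.

\medskip

Lastly, \eqref{ode} can be written as $(1+W)\Phi=1-W((A+B)D\Phi+AB\,D^2\Phi)$. Theorem \ref{thm5} follows on applying \eqref{basic}.

\section{Application to related functions}\label{section5}

The Anger--Weber function satisfies $\pi\mathbf A_\nu(z)=S_{0,\nu}(z)-\nu S_{-1,\nu}(z)$, and $\mathbf J_\nu-J_\nu$ and $\mathbf E_\nu+Y_\nu$ are combinations of the same two Lommel functions (see \cite[Section 5]{Nemes2}). Here $\mu$ is real, so Theorem \ref{thm1} applies whenever \eqref{hyp} holds. For example, put
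\[
F_n(\nu)=\prod_{k=1}^n(\nu^2-(2k-1)^2),\qquad G_n(\nu)=\prod_{k=1}^n(\nu^2-(2k)^2).
\]
For all $z>0$ and all complex $\nu$ with $|\Re(\nu)|<2N+1$, we obtain
\[
\left|\pi\mathbf A_\nu(z)-\sum_{n=0}^{N-1}\left(\frac{F_n(\nu)}{z^{2n+1}}-\frac{\nu G_n(\nu)}{z^{2n+2}}\right)\right|\le\frac{|F_N(\nu)|}{z^{2N+1}}+\frac{|\nu G_N(\nu)|}{z^{2N+2}}.
\]

For the Struve function, $\mathbf H_\nu(z)-Y_\nu(z)=2^{1-\nu}S_{\nu,\nu}(z)/(\sqrt\pi\,\Gamma(\nu+\frac12))$. In this case $\alpha=N+\frac12$ and $\beta=N+\frac12-\nu$. If $\Re(\nu)<N+\frac12$ and $\theta=\arg z-\frac12\arg(N+\frac12-\nu)$ satisfies $|\theta|<\frac\pi2$, then
\[
\left|\mathbf H_\nu(z)-Y_\nu(z)-\frac1\pi\sum_{n=0}^{N-1}\frac{\Gamma\left(n+\frac12\right)(z/2)^{\nu-2n-1}}{\Gamma\left(\nu+\frac12-n\right)}\right|\le\frac{\ell(\theta)}\pi\left|\frac{\Gamma\left(N+\frac12\right)(z/2)^{\nu-2N-1}}{\Gamma\left(\nu+\frac12-N\right)}\right|.
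\]
Theorems \ref{thm3}--\ref{thm5} transfer to these functions in the same way.

\section{Discussion}\label{section6}

We first consider the sector and the hypothesis in Theorem \ref{thm1}. By \eqref{small}, $|R_N|>|T_N|$ for large $|z|$ on every ray with $\frac\pi4<|\theta|\le\frac\pi2$. The sector $|\theta|\le\frac\pi4$ is thus maximal for every choice of the orders, and the rotation cannot be avoided. On the edge of this sector,
\[
|\Phi(i\tau)|^2=1+\big(1-2\Re((1+A)(1+B))\big)\tau^2+\mathcal O(\tau^3).
\]
If the phases of $\alpha$ and $\beta$ are fixed so that $\Re(\alpha\beta)<0$, the coefficient of $\tau^2$ is positive when $|\alpha|$ and $|\beta|$ are small. Hence $\Re(\alpha\beta)\ge0$ is exactly the condition on the phases under which \eqref{main} holds for all moduli. We do not know the least value that can replace $2$ in Theorem \ref{thm2}, and we have not tried to optimize its third bound.

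Next we consider the constants. If $W$ is fixed with $|\theta|<\frac\pi2$ and $\rho\to+\infty$, Theorem \ref{thm5} shows that $\Phi\to1/(1+W)$. The supremum of $1/|1+W|$ over a ray is $\ell(\theta)$, and $|W/(1+W)|=1/(2\cos\theta)$ when $|W|=1$. Therefore neither constant can be reduced, even if the phases of $\alpha$ and $\beta$ are prescribed. If $\mu\pm\nu=o(|z|)$ and $N\sim\frac12|z|$, then $\alpha,\beta\sim\frac12|z|$, so $|W|\to1$ and $\theta-\arg z\to0$. On each ray $|\arg z|<\frac\pi2$, Theorem \ref{thm5} then gives
\[
|R_{N+1}|\sim\frac{\sqrt{|T_NT_{N+1}|}}{2\cos\theta}.
\]

For a direct comparison with earlier work, let $\mu$ be real and $\nu$ purely imaginary, so that $\theta=\arg z$. Since $\Pi_p(w)\to1$ as $w\to\infty$, the bound of \cite[Theorem 1.6]{Nemes2} is at least $\mathcal G|T_N|$. In the regime just described, \eqref{product} gives
\[
\mathcal G\ge e^{2H_c(|\nu|/2)}=\exp\left((1+o(1))\frac{|\nu|^2}{2|z|}\right).
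\]
Theorem \ref{thm1} replaces this factor by $1$.

It remains to discuss the lines $|\theta|=\frac\pi2$. Take $W=e^{-\pi i}$ and let $\rho\to+\infty$, with $|\arg\alpha|$ and $|\arg\beta|$ bounded away from $\frac\pi2$. Then $h$ is comparable to $\rho$, and $q=h(A+B)$ is bounded and has real part $1$. Substitute $t=x\sqrt h$ in \eqref{half}. For fixed $x$, Stirling's formula gives $M(\frac12+it)=e^{-qx^2/2}+o(1)$. By \eqref{Hlower} and $u-\log(1+u)\ge u^2/(2+2u)$, we also have $|M(\frac12+it)|\le e^{-x^2/(2+2|x|)}$ once $\sqrt h\le\rho$. Dominated convergence yields
\[
\frac{|R_N|}{|T_N|}\sim\frac{|R_{N+1}|}{|T_N|}\sim\sqrt{\frac{\pi h}{2|q|}}.
\]
For real orders, $q=1$ and $h\le\rho\le2h$, so both bounds of Theorem \ref{thm4} are asymptotically attained as $h\to+\infty$. For complex orders in this range, \eqref{gm} has the correct order of magnitude, and it has the correct constant if $q\to1$. We make no such claim on these lines when $\alpha$ or $\beta$ approaches the imaginary direction.

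Table \ref{table1} compares the bounds for moderate parameters. Its last row shows that the earlier bound can still be the smaller one when $\mathcal G$ is close to $1$ and $z$ is near the edge of the rotated half-plane.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
\hline
$(\mu,\nu)$&$n$&$\arg z$&$|R_n|$&bound in \cite{Nemes2}&present bound\\ \hline
$(-2,\frac32)$&$10$&$0$&$4.89\times10^{-7}$&$1.07\times10^{-6}$&$5.12\times10^{-7}$ by \eqref{gm}\\
&$10$&$\frac\pi2$&$2.82\times10^{-6}$&$4.33\times10^{-6}$&$3.07\times10^{-6}$ by \eqref{real}\\ \hline
$(2+2i,\frac12-i)$&$5$&$0$&$3.23\times10^{-8}$&$5.12\times10^{-8}$&$3.82\times10^{-8}$ by \eqref{main}\\
&$5$&$\frac\pi4$&$4.01\times10^{-8}$&$5.12\times10^{-8}$&$4.19\times10^{-8}$ by \eqref{main}\\
&$10$&$0$&$2.56\times10^{-10}$&$5.34\times10^{-10}$&$2.74\times10^{-10}$ by \eqref{gm}\\
&$10$&$\frac{3\pi}8$&$6.51\times10^{-10}$&$7.55\times10^{-10}$&$9.93\times10^{-10}$ by \eqref{gm}
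\end{tabular}
\medskip
\caption{Remainders and bounds for $|z|=20$, to three significant figures. The fourth and fifth columns are quoted from \cite[Tables 1 and 3]{Nemes2}.}
\label{table1}
\end{table}

\appendix

\section{Bounds for a ratio of gamma functions}\label{appendixa}

The first proposition extends Rademacher's inequality for $|\Gamma(a+\frac12)/\Gamma(a)|$ (see \cite[Section 5]{IM}) to complex shifts. Like that inequality, it comes from the maximum principle. The lower bound for $|\Gamma(w)|$ used in the proof was obtained in the same way in \cite{Nemes3}.

\begin{proposition}\label{prop1}
Let $\Re(a)\ge c>0$, $d\ge-c$ and $t\in\mathbb R$. Then
\[
\left|M_a\left(\tfrac12+d+it\right)\right|\le\left(1+\frac dc\right)^{c+d}e^{-d},
\]
and the right-hand side is non-increasing in $c$. Moreover,
\[
\left|M_a\left(\tfrac12+it\right)\right|\le e^{-H_a(t)}\le1,\qquad H_a(t)=\int_0^t(\arg(a+iu)-\arg a)du.
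\]
\end{proposition}

\begin{proof}
The functions
\[
\frac{\Gamma\left(w+\frac12\right)}{\sqrt{2\pi}\,w^we^{-w}}\qquad\text{and}\qquad\frac{\sqrt{2\pi}\,w^{w-\frac12}e^{-w}}{\Gamma(w)}
\]
are analytic in $\Re(w)>0$, extend continuously to the closed half-plane, and tend to $1$ at infinity. At $w=iy$, their squared moduli are $(1+e^{-2\pi|y|})^{-1}$ and $1-e^{-2\pi|y|}$. Both functions are therefore bounded by $1$ in modulus. With $w=a+d+it$, this gives
\[
\log\left|M_a\left(\tfrac12+d+it\right)\right|\le\Re\big(w(\log w-\log a)\big)-d.
\]
The derivative of the right-hand side with respect to $t$ is $\arg a-\arg w$. For $d=0$, the right-hand side thus equals $-H_a(t)\le0$. For $\Re(w)>0$, it is largest when $\arg w=\arg a$, so that
\begin{equation}\label{concave}
\Re\big(w(\log w-\log a)\big)\le\Re(w)\log\frac{\Re(w)}{\Re(a)}.
\end{equation}
By continuity, this also holds for $\Re(w)=0$. It remains to note that the derivative of $(x+d)\log(1+d/x)$ with respect to $x$ is $\log(1+d/x)-d/x\le0$.
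\end{proof}

\begin{proposition}\label{prop2}
If $0<c<1$, $\Re(a)\ge c$ and $t\in\mathbb R$, then
\[
\left|M_a\left(-\tfrac c2+it\right)\right|^2\le\frac{26}c\left|1-\frac{|t|}{|a|}\right|^{c-1}.
\]
\end{proposition}

\begin{proof}
Let $w=a-\frac c2+it$. In Binet's formula $\Gamma(w)=\sqrt{2\pi}\,w^{w-1/2}e^{-w+J(w)}$, the function $J$ is the Laplace transform of a positive function, so $\Re(J(w))\le J(\frac c2)$. Also,
\[
e^{2J(c/2)}=\frac{\Gamma\left(1+\frac c2\right)^2(2e/c)^c}{\pi c}\le\frac{2e}{\pi c}.
\]
Put $\gamma=\Re(w(\log w-\log a))$. By \eqref{concave}, $\gamma\le0$. Since
\[
\Im(w)(\arg a-\arg w)\le|\Im(w)|\left(\tfrac\pi2-|\arg w|\right)\le\Re(w),
\]
we also have $\gamma\le\Re(w)(1+\log|w/a|)$. As $\Re(w)\ge\frac c2$, these two bounds imply $\gamma\le\frac c2(1+\log|w/a|)$. Using the lower bound for $|\Gamma(a)|$ from the preceding proof, we find that
\[
\left|M_a\left(-\tfrac c2+it\right)\right|^2\le e^{2J(c/2)+c+2\gamma}\left|\frac aw\right|\le\frac{2e^3}{\pi c}\left|\frac aw\right|^{1-c}.
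\]
Finally, $2|w|\ge|a+it|\ge\big||a|-|t|\big|$ and $4e^3/\pi<26$.
\end{proof}

\begin{proposition}\label{prop3}
Let $\Re(\alpha),\Re(\beta)>0$ and $H=H_\alpha+H_\beta$. Then
\[
\int_0^{+\infty}e^{-H(\pm t)}dt\le\sqrt{\frac{\pi h}2}+\frac h\rho.
\]
If $\alpha$ and $\beta$ are positive, the integral is also at most $\sqrt{\frac\pi2\left(h+\frac12\right)}$.
\end{proposition}

\begin{proof}
We have $H(0)=H'(0)=0$ and
\[
H''(t)=\frac{\Re(\alpha)}{|\alpha+it|^2}+\frac{\Re(\beta)}{|\beta+it|^2}\ge\frac1{h(1+|t|/\rho)^2}.
\]
Integrating twice, we obtain
\begin{equation}\label{Hlower}
H(t)\ge\frac{\rho^2}h(u-\log(1+u)),\qquad u=\frac{|t|}\rho.
\end{equation}
Define $v\ge0$ by $\frac12v^2=u-\log(1+u)$. Then $v\le u$ and $du/dv=v+v/u\le1+v$. The integral is therefore at most $\rho\int_0^{+\infty}(1+v)e^{-\rho^2v^2/(2h)}dv$, which is the first bound.

For positive $a$, we have $H_a'(t)=\arctan(t/a)$. The subadditivity of the arctangent on $[0,+\infty)$ gives $H\ge H_h$. Put $t=h\tan\omega$ with $0\le\omega<\frac\pi2$, and now define $v\ge0$ by $H_h(t)=\frac12hv^2$. Then $dt=h(v/\omega)dv$. For $\omega<\sqrt2$, the inequality $\cos x\ge1-\frac12x^2$ yields
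\[
\frac{v^2}2=\int_0^\omega x\sec^2x\,dx\le\frac{\omega^2}{2-\omega^2}.
\]
This is equivalent to $v^2/\omega^2\le1+\frac12v^2$, and the latter inequality is trivial for $\omega\ge\sqrt2$. By the Cauchy--Schwarz inequality,
\[
\int_0^{+\infty}e^{-H_h(t)}dt\le h\int_0^{+\infty}e^{-hv^2/2}\sqrt{1+\tfrac12v^2}\,dv\le\sqrt{\frac{\pi h}2}\sqrt{1+\frac1{2h}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dunster} T. M. Dunster, Uniform asymptotic expansions for Lommel, Anger--Weber and Struve functions, \emph{Stud. Appl. Math.} \textbf{148} (2022); arXiv:2104.01700.

\bibitem{IM} M. E. H. Ismail, M. E. Muldoon, Inequalities and monotonicity properties for gamma and $q$-gamma functions, arXiv:1301.1749.

\bibitem{Jack} I. S. Jack, Functions starlike and convex of order $\alpha$, \emph{J. London Math. Soc.} (2) \textbf{3} (1971), 469--474.

\bibitem{Meijer} C. S. Meijer, Asymptotische Entwicklungen von Besselschen, Hankelschen und verwandten Funktionen I--IV, \emph{Proc. Kon. Akad. Wet. Amsterdam} \textbf{35} (1932).

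\bibitem{Nemes3} G. Nemes, Error bounds and exponential improvements for the asymptotic expansions of the gamma function and its reciprocal, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{145} (2015); arXiv:1310.0166.

\bibitem{Nemes1} G. Nemes, On the large argument asymptotics of the Lommel function via Stieltjes transforms, \emph{Asymptot. Anal.} \textbf{91} (2015), 265--281; cited according to arXiv:1404.6080.

\bibitem{Nemes2} G. Nemes, Error bounds for the large-argument asymptotic expansions of the Lommel and allied functions, \emph{Stud. Appl. Math.} \textbf{140} (2018); cited according to arXiv:1707.08175.

\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov/.

\bibitem{PK} R. B. Paris, D. Kaminski, \emph{Asymptotics and Mellin--Barnes Integrals}, Cambridge University Press, 2001.

\bibitem{Ricci} R. Ricci, Resurgence without the Borel plane: Mellin--Barnes summation and analytic Stokes reconstruction, arXiv:2611.17352.

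\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
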